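\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\Her}{\mathrm{H}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\spn}[1]{\langle #1\rangle}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}

\begin{document}
\title{Small generator blocking sets of finite classical polar spaces:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Beule, Hallez, Metsch and Storme showed that a small set of generators of
$\Q(2n,q)$, $\Q^-(2n+1,q)$ or $\Her(2n,q^2)$ that meets every generator
contains a cone over an example of rank $2$. We give a short proof, with a
single induction step for all three families and all ranks. The proof also
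allows larger sets in the elliptic and hermitian cases, and in the hermitian
case the new bound is sharp.
\end{abstract}

\noindent{\bf keywords:} blocking sets, covers, partial spreads, finite
classical polar spaces.

\section{Introduction and definitions}

A blocking set of $\PG(2,q)$ is a point set meeting all lines, and it is
non-trivial when it contains no line. Let $q+1+\epsilon$ be the least size of a
non-trivial one, with $\epsilon=\infty$ for $q=2$, where none exists. The same
number governs small point sets of $\PG(3,q)$ meeting all planes, and these can
be read as line sets of the quadric $\Q(4,q)$. Indeed, under the duality between
$\Q(4,q)$ and $\W(3,q)$, the lines of $\Q(4,q)$ become the points of $\PG(3,q)$.
The lines meeting a given line become the points of a plane, and every plane
arises in this way. This leads to the following observation from \cite{DHMS}.

\begin{Pro}\label{pro:q4}
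Let $\cL$ be a set of lines of $\Q(4,q)$ such that each line of $\Q(4,q)$ meets
an element of $\cL$. If $|\cL|\le 2q$ and $|\cL|<q+1+\epsilon$, then $\cL$
contains all lines on a point, or a regulus of a hyperplane section $\Q^+(3,q)$.
\end{Pro}
\begin{proof}
Let $B$ be the corresponding point set of $\PG(3,q)$. Its projection from a point
outside $B$ is a blocking set of $\PG(2,q)$, and so contains a line. Hence some
plane $\alpha$ has at least $q+1$ points in $B$. If a line of $\alpha$ missed
$B$, the other $q$ planes on it would give $|B|\ge 2q+1$. So $B\cap\alpha$ is a
blocking set of $\alpha$ and contains a line $\lambda$. If $\lambda$ is totally
isotropic, its points correspond to the lines on a point of $\Q(4,q)$. Otherwise
$\lambda$ and its polar line correspond to the two reguli of a $\Q^+(3,q)$.
\end{proof}

The main theorem of De Beule, Hallez, Metsch and Storme
\cite[Theorem 3.1]{DHMS} extends this to three families of polar spaces of
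arbitrary rank. Our purpose is to prove it more simply. We first fix notation;
see \cite{HT,PT} for background.

Throughout, $\cS$ is one of the polar spaces $\Q(2n,q)$, $\Q^-(2n+1,q)$,
$\Her(2n,q^2)$ of rank $n\ge2$, and $(s,t)$ is $(q,q)$, $(q,q^2)$, $(q^2,q^3)$
respectively. Dimensions are projective. Codimensions refer to the ambient
projective space unless stated otherwise. A subspace contained in $\cS$ is
\emph{singular}, and the \emph{generators} are the singular subspaces of
dimension $n-1$. A line has $s+1$ points, a singular subspace of dimension $n-2$
lies in $t+1$ generators, and $\cS$ has $s^{n-1}t+1$ times as many points as a
generator.

For a singular subspace $U$ of dimension $k-1$, let $U^\perp$ be the intersection
of the tangent hyperplanes at its points. It has codimension $k$, and $\cS$
induces in $U^\perp/U$ a polar space of the same family and of rank $n-k$. For
every generator $\pi$,
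\[
\pi^U:=\spn{U,\pi\cap U^\perp}
\]
is a generator on $U$. If $\pi\cap U=\emptyset$, then $\pi\cap U^\perp$ has
codimension $k$ in $\pi$. All this holds in every characteristic.

A \emph{generator blocking set} is a set $\cL$ of generators such that each
generator of $\cS$ meets an element of $\cL$. A point of $\cS$ is \emph{covered}
if it lies on an element of $\cL$, and is a \emph{hole} otherwise. From now on,
$\cL$ is a generator blocking set with $|\cL|\le t+1+\delta$, where $\delta\ge0$
is an integer such that
\begin{equation}\label{eq:hyp}
\begin{array}{ll}
\delta<\min\{\frac{q-1}{2},\epsilon\} & \text{if }\cS=\Q(2n,q),\\[3pt]
\delta<\frac{q-1}{2} & \text{if }\cS=\Q^-(2n+1,q),\\[3pt]
\delta<q-1 & \text{if }\cS=\Her(2n,q^2).
\end{array}
\end{equation}
In all three cases
\begin{equation}\label{eq:small}
2\delta+2\le s\le t,\qquad\text{and hence}\qquad |\cL|<t+s\le st+1 .
\end{equation}
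In particular, holes exist.

Theorem~\ref{th:main} describes $\cL$ under hypothesis \eqref{eq:hyp}. In
\cite{DHMS} the same description is obtained with the same parabolic bound, with
$\delta\le\frac12(3q-\sqrt{5q^2+2q+1})$ in the elliptic case, and with
$\delta<q-3$ in the hermitian case. The elliptic bound of \cite{DHMS} is smaller
than $\frac{q-1}2$ for $q>2$ and forces $\delta=0$ for $q=2$, so \eqref{eq:hyp}
includes all these ranges. The case $\delta=0$ is also part of a classification
by Busch and Van Maldeghem \cite{BVM}.

The aim in every rank is to find a subspace of codimension $n-1$ without holes.
In rank $2$ this is the following statement, proved in Section~\ref{sec:gq}.

\begin{Th}\label{th:rank2}
If $\cS$ is $\Q^-(5,q)$ or $\Her(4,q^2)$, then some hyperplane contains no hole.
\end{Th}

The proof averages over pairs of lines of $\cL$. Such averages occur in
\cite{DHMS}, and related counts for maximal partial spreads are due to Metsch
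\cite{M06} and to Metsch and Storme \cite{MS}. We count the holes on the
transversals of a pair, where \cite{DHMS} counts the completely covered
transversals. This makes the estimates on multiply covered points in \cite{DHMS}
unnecessary.

Section~\ref{sec:high} treats higher rank. Projection from a hole and the three
preliminary lemmas there follow \cite[Section 3.1]{DHMS}, and the idea of
comparing two holes on a line is used for $\Q^-(7,q)$ in \cite[Lemma 3.9]{DHMS}.
The new ingredient is Lemma~\ref{le:agree}, which makes this comparison work in
all cases. It replaces the separate arguments of \cite{DHMS} for projections with
a vertex, for $\Q^-(7,q)$, for $\Q(6,q)$ and for $\Q(2n,q)$.

No result of \cite{DHMS} is assumed. Apart from textbook facts, we quote two
bounds on covers, which are also used in \cite{DHMS}. They serve only to exclude
two types of cone in Lemma~\ref{le:full}.
\begin{itemize}
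\item[(C1)] At least $q^3+q$ lines of $\Her(3,q^2)$ are needed to cover all its
points (Metsch \cite{M98}, in the dual setting of $\Q^-(5,q)$).
\item[(C2)] At least $q^2+q$ planes of $\Q^+(5,q)$ are needed to cover all its
points (Eisfeld, Storme and Sziklai \cite{ESS}).
\end{itemize}

\section{Generalized quadrangles}\label{sec:gq}

In this section $\cS$ is $\Q^-(5,q)$ or $\Her(4,q^2)$. It is a generalized
quadrangle of order $(s,t)$, with $(s+1)(st+1)$ points and $(t+1)(st+1)$ lines.
Suppose, for a contradiction, that \emph{every hyperplane contains a hole}. Let
$\cM$ be the set of covered points, and let $\mu(g)$ be the number of elements of
$\cL$ that meet the line $g$.

\begin{Le}\label{le:basic}
\begin{itemize}
\item[\rm(a)] We have $|\cL|\ge t+1$. For every hole $X$, the sum of $\mu(g)-1$
over the lines $g$ of $\cS$ on $X$ is at most $\delta$, and no term is negative.
\item[\rm(b)] We have $|\cM|\ge st+s+1$, so there are at most $s^2t$ holes.
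\item[\rm(c)] A non-tangent hyperplane contains at most $(s+1)(q+1+\delta)$
covered points.
\end{itemize}
\end{Le}
\begin{proof}
(a) Each element of $\cL$ meets exactly one of the $t+1$ lines on $X$, and each
of these lines is met.

(b) Every line of $\cS$ has a covered point, and those in $\cL$ have $s+1$. Hence
$|\cM|(t+1)\ge(t+1)(st+1)+s|\cL|\ge(t+1)(st+1+s)$.

(c) The hyperplane meets $\cS$ in a quadrangle of order $(s,q)$. Its collinearity
graph has $v=(s+1)(sq+1)$ vertices, valency $k=s(q+1)$ and second largest
eigenvalue $\theta=s-1$, see \cite{PT}. Let $C$ be its set of covered points and
$D\neq\emptyset$ its set of holes. By the standard eigenvalue bound for cuts
\cite{BH}, the number of edges between $C$ and $D$ is at least
\[
\frac{(k-\theta)|C||D|}{v}=\frac{|C||D|}{s+1}.
\]
By (a), the $q+1$ lines of this quadrangle on a hole carry at most $q+1+\delta$
covered points. So there are at most $(q+1+\delta)|D|$ such edges.
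\end{proof}

Two disjoint lines of $\cS$ have $s+1$ \emph{transversals}, that is, lines of
$\cS$ meeting both. The transversals are pairwise disjoint, so they carry
$(s+1)^2$ points. Put
\[
\beta:=\delta(\delta+1)s^2/t .
\]
This equals $\delta(\delta+1)$ for $\Q^-(5,q)$ and $q\delta(\delta+1)$ for
$\Her(4,q^2)$. As $\delta+1<q$, we have $\beta<t$ in both cases.

\begin{Le}\label{le:pair}
There are disjoint lines $l,m\in\cL$ whose transversals together contain at most
$\beta$ holes.
\end{Le}
\begin{proof}
Say that a hole \emph{links} two distinct elements of $\cL$ if some line of $\cS$
on it meets both. By Lemma~\ref{le:basic}~(a), a hole $X$ links at most
$\sum_{g\ni X}\mu(g)(\mu(g)-1)\le(\delta+1)\delta$ ordered pairs. There are at
most $s^2t$ holes and more than $t^2$ ordered pairs. So some pair $l,m$ is linked
by at most $\beta$ holes. It remains to show that $l$ and $m$ are disjoint.

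Suppose that they meet in $Y$, so that every hole in $Y^\perp$ links them. Let
$w$ elements of $\cL$ pass through $Y$. The hyperplane $Y^\perp$ contains a hole
$X$, so $w\le\mu(XY)\le\delta+1$. The other $t+1-w$ lines on $Y$ carry $s(t+1-w)$
points different from $Y$. Each of the $|\cL|-w$ elements not on $Y$ covers at
most one of these points. Hence the number of holes in $Y^\perp$ is at least
\[
(s-1)(t+1-w)-\delta\ \ge\ (s-1)t-s\delta\ \ge\ t\ >\ \beta ,
\]
where we used $s-2\ge\delta$ and $t\ge s$. This is a contradiction.
\end{proof}

Fix such lines $l,m$. Their transversals lie in the solid $\Sigma=\spn{l,m}$. A
hyperplane containing $\Sigma$ contains two disjoint lines of $\cS$, so it is not
tangent.

\subsection{The case $\cS=\Q^-(5,q)$}

Let $c$ be the number of covered points in $\Sigma$. Adding the bounds of
Lemma~\ref{le:basic}~(c) for the $q+1$ hyperplanes on $\Sigma$ gives
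\[
|\cM|+qc\le(q+1)^2(q+1+\delta).
\]
Since $|\cM|\ge q^3+q+1$ and $\delta\le\frac{q-2}2$, it follows that
\[
c\le 3q+2+\frac{(q-2)(q+1)^2}{2q}<3q+2+\frac{q^2-3}{2}.
\]
The transversals therefore contain at least $(q+1)^2-c>\frac12(q-1)^2$ holes. But
$\beta\le\frac14q(q-2)$, a contradiction.

\subsection{The case $\cS=\Her(4,q^2)$}

Here $\Sigma$ is itself a hyperplane. By Lemma~\ref{le:basic}~(c) and
$\delta\le q-2$, the number of holes on the transversals is at least
\[
(q^2+1)(q^2-q-\delta)\ge(q^2+1)(q^2-2q+2)\ge(q^2+1)q>t>\beta .
\]
This contradiction completes the proof of Theorem~\ref{th:rank2}.

\section{Polar spaces of higher rank}\label{sec:high}

We write $\pi_i\cS'$ for a cone with an $i$-dimensional vertex and base $\cS'$,
where $\pi_{-1}$ is empty. Call a subspace \emph{standard} if it meets $\cS$ in
one of the cones of Table~\ref{tab} and is spanned by that cone. A standard
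subspace has codimension $n-1$, and all generators in it contain its vertex $Z$.
One of type I equals $Z^\perp$. In type II the base is a quadrangle of order
$(s,t/s)$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
polar space & $(s,t)$ & type I & type II\\
\hline
$\Q(2n,q)$ & $(q,q)$ & $\pi_{n-2}\Q(2,q)$ & $\pi_{n-3}\Q^+(3,q)$\\
$\Q^-(2n+1,q)$ & $(q,q^2)$ & $\pi_{n-2}\Q^-(3,q)$ & $\pi_{n-3}\Q(4,q)$\\
$\Her(2n,q^2)$ & $(q^2,q^3)$ & $\pi_{n-2}\Her(2,q^2)$ & none\\
\hline
\end{tabular}
\caption{the cones in standard subspaces}\label{tab}
\end{table}

A \emph{cover} of a standard subspace $\Pi$ is a set of generators contained in
$\Pi$ whose union is $\Pi\cap\cS$. Every generator meets $\Pi$, so a cover is a
generator blocking set. In type I, a cover is the pencil of all $t+1$ generators
on $Z$. In type II, it is a cone over a set of lines covering $\Q^+(3,q)$ or
$\Q(4,q)$. A set of lines covering $\Q^+(3,q)$ contains a regulus, since two
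missing lines from opposite reguli would leave their common point uncovered. Thus
the following theorem yields exactly the examples of \cite[Theorem 3.1]{DHMS}.

\begin{Th}\label{th:main}
Let $\cS$ be $\Q(2n,q)$, $\Q^-(2n+1,q)$ or $\Her(2n,q^2)$, with $n\ge2$. Let
$\cL$ be a generator blocking set of $\cS$ with $|\cL|\le t+1+\delta$, where the
integer $\delta\ge0$ satisfies \eqref{eq:hyp}. Then $\cL$ contains a cover of a
standard subspace.
\end{Th}

\subsection{Preliminaries}

\begin{Le}\label{le:cover}
A cover $\cC$ of a standard subspace $\Pi$ has at least $t+1$ elements. For every
hyperplane $H$ of $\Pi$, at least $t-t/s$ elements of $\cC$ are not contained in
$H$.
\end{Le}
\begin{proof}
A hyperplane that does not contain the vertex contains no element of $\cC$, so we
may pass to the base. In type I, the base has $t+1$ points, at most $t/s+1$ of
them in a hyperplane. In type II, it has $(s+1)(t+1)$ points, at most
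$(s+1)(t/s+1)$ of them in a hyperplane, and a line covers $s+1$ points.
\end{proof}

We shall use the following remark twice. If $Y$ is a hyperplane of a generator
$\gamma$, then $\gamma\setminus Y$ has $s^{n-1}$ points, and a proper subspace of
$\gamma$ contains at most $s^{n-2}$ of them. Hence
\begin{equation}\label{eq:affine}
\text{covering $\gamma\setminus Y$ takes at least $s$ generators different from
$\gamma$.}
\end{equation}

\begin{Le}\label{le:full}
Let $\Pi$ be a subspace of codimension $n-1$ that contains a generator but no
hole. Then $\Pi$ is standard and $\cL$ contains a cover of $\Pi$.
\end{Le}
\begin{proof}
The set $\Pi\cap\cS$ is a cone with a vertex $Z$ of dimension $n-1-r$ over a
non-singular polar space of rank $r$, lying in a complement $B$ of $Z$ in $\Pi$.
From $\Pi\subseteq Z^\perp$ we get $r\ge1$. The dimension of $B$ is $r+2$ in the
elliptic case and $r+1$ otherwise, and it is at least $2r-1$. So $\Pi$ is
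standard, unless $B\cap\cS$ is $\Her(3,q^2)$ in the hermitian case or $\Q^+(5,q)$
in the elliptic case. The elements of $\cL$ meet $B$ in singular subspaces that
cover $B\cap\cS$, and each of these extends to a generator of $B\cap\cS$. The two
exceptions would therefore give $|\cL|\ge q^3+q$ by (C1) and $|\cL|\ge q^2+q$ by
(C2) respectively, contrary to \eqref{eq:hyp}.

Let $Y$ be a singular subspace of dimension $n-2$. Points outside $Y$ in two
different generators on $Y$ are not collinear. So an element of $\cL$ meets
$\gamma\setminus Y$ for at most one generator $\gamma$ on $Y$.

In type I, take $Y=Z$. If one of the $t+1$ generators on $Z$ were not in $\cL$,
then \eqref{eq:affine} would give $|\cL|\ge t+s$. In type II, suppose that a point
$X\in(\Pi\cap\cS)\setminus Z$ lies on no element of $\cL$ contained in $\Pi$, and
take $Y=\spn{Z,X}$. None of the $t/s+1$ generators in $\Pi$ on $Y$ belongs to
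$\cL$, so \eqref{eq:affine} gives $|\cL|\ge(t/s+1)s=t+s$. Both conclusions
contradict \eqref{eq:small}.
\end{proof}

For $n=2$, Theorem~\ref{th:main} now follows: from Proposition~\ref{pro:q4} for
$\Q(4,q)$, and from Theorem~\ref{th:rank2} and Lemma~\ref{le:full} for
$\Q^-(5,q)$ and $\Her(4,q^2)$, all of whose hyperplane sections contain lines.
From here on, let $n\ge3$ and assume the theorem in rank $n-1$.

Let $P$ be a hole. A generator on $P$ that meets $\pi\in\cL$ shares a line on $P$
with $\pi^P$. So the generators $\pi^P$, $\pi\in\cL$, induce a generator blocking
set of $P^\perp/P$, to which the induction hypothesis applies. Lifting the
result, we fix for each hole $P$ a standard subspace $S_P\subseteq P^\perp$ of
$\cS$, with $P$ in its vertex, that is covered by the generators $\pi^P$ with
$\pi$ in
\[
\cL_P:=\{\pi\in\cL:\ \pi\cap P^\perp\subseteq S_P\}.
\]
By Lemma~\ref{le:cover},
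\begin{equation}\label{eq:core}
|\cL_P|\ge t+1\qquad\text{and}\qquad|\cL\setminus\cL_P|\le\delta .
\end{equation}

\begin{Le}\label{le:gap}
A subspace $\Pi$ of codimension $n-1$ that contains at least $t+1-\delta$
elements of $\cL$ contains no hole.
\end{Le}
\begin{proof}
Suppose that $R\in\Pi$ is a hole. No element of $\cL$ lies in $R^\perp$, so
$\Pi\cap R^\perp$ has codimension $n$. Hence $\Pi\cap S_R$ lies in a hyperplane
$H$ of $S_R$. If $\pi\in\cL_R$ is contained in $\Pi$, then $\pi^R\subseteq H$. By
Lemma~\ref{le:cover}, at least $t-t/s\ge s-1>2\delta$ elements of $\cL$ are not
contained in $\Pi$. By hypothesis there are at most $2\delta$ such elements.
\end{proof}

\subsection{The polar spaces $\Q(2n,q)$, $\Q^-(2n+1,q)$ and $\Her(2n,q^2)$}

Call a line $h$ a \emph{private line} of $\pi_0\in\cL$ if $h$ meets $\pi_0$ in
exactly one point and lies in a generator that meets no other element of $\cL$.
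The remaining $s$ points of $h$ are then holes.

\begin{Le}\label{le:private}
For every hole $P$, at least $t+1-\delta$ elements of $\cL$ have a private line
through $P$.
\end{Le}
\begin{proof}
Let $U$ be a singular subspace on $P$ that consists of holes and is maximal with
this property. Then the generators $\pi^U$, $\pi\in\cL$, cover the polar space in
$U^\perp/U$. As $|\cL|<st+1$, that polar space has rank at most $1$. Also $U$ is
not a generator, since $\cL$ is blocking. So $\dim U=n-2$.

Each element of $\cL$ meets exactly one of the $t+1$ generators on $U$, and it
does so in a single point. Each of these generators is met. So at least
$t+1-\delta$ of them meet only one element of $\cL$. In each of these, join $P$
to the unique covered point.
\end{proof}

\begin{Le}\label{le:agree}
Let $h$ be a private line of $\pi_0$, and let $R$ be a hole on $h$. Then
$\pi_0\in\cL_R$, and $S_R\cap h^\perp$ is a hyperplane of $S_R$ that is the same
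for all holes $R$ on $h$.
\end{Le}
\begin{proof}
Let $X=h\cap\pi_0$, let $G$ be a generator on $h$ meeting no element of $\cL$
except $\pi_0$, and let $Z$ be the vertex of $S_R$. As $S_R$ has codimension
$n-2$ in $R^\perp$, the subspace $G\cap S_R$ contains a line on $R$. This line
lies in $\pi^R$ for some $\pi\in\cL_R$, so it meets $\pi$. Hence $\pi=\pi_0$.
Thus $\pi_0\in\cL_R$ and $h\subseteq\pi_0^R=\pi_0^h\subseteq S_R$.

For $\pi\ne\pi_0$ we have $X\notin\pi^R$, because $\pi$ misses $h$. So
$X\notin Z$, and $S_R\cap h^\perp=S_R\cap X^\perp$ is a hyperplane of $S_R$.

Let $\Gamma$ be the set of generators on $h$ that lie in $S_R$. If $S_R$ has type
I, then $\Gamma$ consists of the one generator $\spn{Z,X}$, and
$S_R\cap h^\perp=\spn{Z,X}^\perp$. If $S_R$ has type II, then $\Gamma$ has
$t/s+1\ge2$ elements, and they span $S_R\cap h^\perp$. So $\Gamma$ determines
$S_R\cap h^\perp$, and it suffices to prove the following description, in which
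$R$ does not occur:
\begin{quote}
$\Gamma$ consists of $\pi_0^h$ and of those generators that equal $\pi^h$ for
more than $\delta$ elements $\pi\in\cL$.
\end{quote}
If $\pi\in\cL_R$, then $\pi^h\in\Gamma$. By \eqref{eq:core}, all the generators
described therefore belong to $\Gamma$.

Conversely, let $\gamma\in\Gamma$ with $\gamma\ne\pi_0^h$. Then $S_R$ has type
II, and $Y=\spn{Z,X}$ is a hyperplane of $\gamma$. The set $\gamma\setminus Y$ is
covered by generators $\pi^R$ with $\pi\in\cL_R$. The generator $\pi_0^R$ meets
$\gamma$ only in $Y$, and the others differ from $\gamma$ because they miss $X$.
By \eqref{eq:affine}, at least $s>\delta$ elements $\pi\in\cL_R\setminus\{\pi_0\}$
are such that $\pi^R$ meets $\gamma\setminus Y$. For each of them,
$\pi^R\cap\gamma$ properly contains $Z$ and misses $X$. So it has dimension $n-2$
and equals $\pi^R\cap X^\perp$. Therefore
\[
\gamma=\spn{X,\pi^R\cap X^\perp}=\spn{X,R,\pi\cap h^\perp}=\pi^h. \qedhere
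\]
\end{proof}

\begin{Le}\label{le:lift}
For every hole $P$ there is a subspace $T_P$ of codimension $n-2$ that contains
at least $t+1$ elements of $\cL$ and satisfies $T_P\cap P^\perp=S_P$.
\end{Le}
\begin{proof}
Let $h$ be a private line through $P$, say of $\pi_0$, and let $R\neq P$ be a
hole on $h$. Since $S_P\cap S_R\subseteq h^\perp$, Lemma~\ref{le:agree} shows
that $S_P\cap S_R$ is a hyperplane of both $S_P$ and $S_R$. So $\spn{S_P,S_R}$
has codimension $n-2$. An element $\pi\ne\pi_0$ of $\cL$ misses $h$, so
$\pi\cap h^\perp$ has codimension $2$ in $\pi$, and
\begin{equation}\label{eq:span}
\pi=\spn{\pi\cap R_1^\perp,\ \pi\cap R_2^\perp}
\qquad\text{for any distinct points $R_1,R_2$ of $h$.}
\end{equation}
Hence $\spn{S_P,S_R}$ contains every element of $\cL_P\cap\cL_R$ except possibly
$\pi_0$. By \eqref{eq:core}, it contains all but at most $\delta+1$ elements of
$\cL_P$.

As $|\cL_P|\ge t+1>2(\delta+1)$, the subspaces obtained from any two choices of
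$(h,R)$ contain a common element $\pi$ of $\cL_P$. Since
$\pi\not\subseteq P^\perp$, both equal $\spn{S_P,\pi}$. So all choices give the
same subspace $T_P$, and $T_P\cap P^\perp=S_P$.

By Lemmas~\ref{le:private} and~\ref{le:agree}, at least $t+1-\delta>\delta+1$
elements of $\cL_P$ have a private line through $P$. We may therefore choose $h$
so that $\pi_0\subseteq T_P$. The subspace $T_P$ contains $S_R$ for each of the
$s$ holes $R$ on $h$. By \eqref{eq:span}, an element of $\cL$ not contained in
$T_P$ belongs to $\cL_R$ for at most one of these holes. There are at most
$(\delta+1)+\delta<s$ such elements. So for some hole $R$ on $h$, all elements of
$\cL_R$ lie in $T_P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take a hole $P$. The singular lines on $P$ span $P^\perp$, and $S_P\ne P^\perp$
since $n\ge3$. So some singular line on $P$ meets $S_P$ only in $P$. It misses
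every element of $\cL_P$, and the at most $\delta<s$ other elements cover at most
one of its points each. Hence it contains a hole $P'\ne P$.

Now $P'\in P^\perp\setminus S_P$, so $P'\notin T_P$, whereas $P'\in T_{P'}$. Thus
$T_P\ne T_{P'}$, and $T_P\cap T_{P'}$ lies in a subspace $\Pi$ of codimension
$n-1$. This subspace contains at least $2(t+1)-|\cL|\ge t+1-\delta$ elements of
$\cL$. By Lemma~\ref{le:gap} it contains no hole, and Lemma~\ref{le:full}
finishes the proof.
\end{proof}

\section{Remarks}

The hermitian bound in \eqref{eq:hyp} cannot be relaxed. Fix a line $l$ in a
hyperplane section $\Her(3,q^2)$ of $\Her(4,q^2)$. The $q^3+q$ other lines of
$\Her(3,q^2)$ that meet $l$ cover this section, so they form a generator blocking
set with $\delta=q-1$. At most $q$ of them pass through any point, so the set
contains no pencil. Cones over it give such examples in every rank.

As in \cite{DHMS}, the theorem bounds the size of maximal partial spreads, which
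are the generator blocking sets with pairwise disjoint elements. For $n\ge3$ a
standard subspace has a non-empty vertex, so a partial spread contains no cover
of it. Hence, for $n\ge3$, a maximal partial spread has at least
$q^2+\frac{q+1}{2}$ elements in $\Q^-(2n+1,q)$ and at least $q^3+q$ elements in
$\Her(2n,q^2)$.

\end{document}
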